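\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title[Irregularities of distribution]{A short proof of the discrepancy
bounds for bounded sets and half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the lower bounds of Brandolini, Colzani and
Travaglini for the quadratic discrepancy with respect to a Frostman measure.
The proof uses the Plancherel identity and one mollifier. It needs neither the
Cassels--Montgomery lemma nor dyadic decompositions.
\end{abstract}

\maketitle

\section{Introduction}

Roth \cite{Roth} showed that the mean square discrepancy of $N$ points in a
square, tested on rectangles parallel to the axes, grows at least like
$\log N$. For balls the growth is polynomial, as the following classical result
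shows (see \cite{Beck87} and \cite[Chapter 6]{Mon}).

\begin{theorem}[Beck, Montgomery]
Let $d\geqslant2$ and let $B$ be a ball of diameter less than $1$. There is
$c>0$ such that every set $\mathcal{P}_N$ of $N$ points in the torus
$\mathbb{T}^d$ satisfies
\[
\int_0^1\int_{\mathbb{T}^d}\left\vert\operatorname{card}\left(\mathcal{P}_N
\cap(x+\tau B)\right)-N\tau^d|B|\right\vert^2dxd\tau\geqslant cN^{1-1/d}.
\]
\end{theorem}

For the general theory we refer to \cite{BC}.\medskip

Brandolini, Colzani and Travaglini \cite{BCT23} proved a far-reaching version of
this estimate in $\mathbb{R}^d$. Lebesgue measure is replaced by an
$\alpha$-dimensional measure $\mu$, and the ball by a set $\Omega$ whose
boundary may be fractal. Their proof has two parts. The first estimates
$\widehat{\chi}_\Omega$ on annuli, by two dyadic summations and a splitting of
the frequencies into three regions. The second extends the Cassels--Montgomery
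lemma on exponential sums. It requires a nonnegative kernel with nonnegative,
compactly supported Fourier transform, and a third dyadic summation. They then
reach half-spaces through the asymptotics of Bessel functions and a limit of
large balls.

In this note the two parts are replaced by two elementary observations.

\begin{itemize}
\item The balls of radius $cN^{-1/\alpha}$ about the $N$ points contain all the
points, but at most half of the mass of $\mu$. The Cauchy--Schwarz inequality
turns this into a lower bound for a Sobolev norm (Lemma \ref{Lemma points}).
No exponential sum is expanded, and no positive definite kernel is needed.

\item A translation by $2h$ changes a set by at most twice as much as a
translation by $h$. This alone bounds the tails of $\widehat{\chi}_\Omega$ from
below, for every set $\Omega$ (Lemma \ref{Lemma tail}). An annulus is a
difference of two tails, so the estimate of the low frequencies and its
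absorption disappear.
\end{itemize}

The half-space theorem follows from the first observation alone.\medskip

Several of the ingredients have a history. As in \cite{BCT23}, we separate the
points from the set by the Plancherel identity. This, and the idea of amplifying
a trivial discrepancy at a small scale, belong to Beck's method \cite{Beck87}.
Lemma \ref{Lemma points} combines a covering argument familiar from the theory
of empirical measures \cite{Dud} with the test function method of numerical
integration \cite{Bak,BCCGST}. The closest result we know is in \cite{CFFM},
where bumps placed in empty balls give a bound of the same order for the
homogeneous Sobolev norm, when $\mu$ is Ahlfors regular from above and from
below.

The upper bound in Lemma \ref{Lemma tail} is standard. Two-sided relations
between moduli of continuity and the decay of Fourier transforms are in
\cite[Lemma 4.2]{BCT97} and \cite{Gio}. The principle that the Fourier tails of
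an arbitrary characteristic function cannot be small goes back to Kolountzakis
and Wolff \cite{KW}. For sets of finite perimeter, Beretti and Gennaioli
\cite{BG} found the exact asymptotics of these tails, together with sharp
discrepancy bounds on the torus. Our contribution is the short route through
these ideas to the full theorems of \cite{BCT23}. None of the results just
quoted is used in the proofs.

\section{Notation and Main Results}

Let $d\geqslant2$. We write $|F|$ for the Lebesgue measure of $F$, $B(x,r)$ for
an open ball, $d\sigma$ for the Haar probability measure on $SO(d)$, and
$d\Theta$ for the surface measure on the unit sphere $\Sigma_{d-1}$, whose
total mass is $s_d$.

Throughout, $\mu$ is a Borel probability measure on $\mathbb{R}^d$ such that,
for some $0<\alpha\leqslant d$ and $c_0\geqslant1$,
\begin{equation}
\mu\left(B(x,r)\right)\leqslant c_0r^\alpha\qquad
(x\in\mathbb{R}^d,\ r>0). \label{Frostman}
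\end{equation}
Given points $\mathcal{P}_N=\{z_1,\ldots,z_N\}$ in $\mathbb{R}^d$ and a Borel
set $F$, put
\[
\nu=\sum_{j=1}^N\delta_{z_j}-N\mu,\qquad
\mathcal{D}_N(F)=\nu(F)=\operatorname{card}(\mathcal{P}_N\cap F)-N\mu(F).
\]
The Fourier transform is $\widehat{\nu}(\xi)=\int e^{-2\pi i\xi\cdot x}d\nu(x)$.
The letters $c$ and $C$ denote positive constants, which may change from line to
line but never depend on $N$ or on the points.

\subsection{Discrepancy for bounded sets}

The main result is the following.

\begin{theorem}\label{Thm bounded}
Let $\mu$ satisfy \eqref{Frostman}, let $\Omega\subset\mathbb{R}^d$ be a bounded
Borel set, and let $0<\beta\leqslant1$. Suppose that there are positive
constants $\kappa_1,\kappa_2,\kappa_3$, a unit vector $\overline{\Theta}$, and a
sequence $t_n$ decreasing to $0$ with $t_n\leqslant\kappa_3t_{n+1}$, such that
\begin{align}
\left\vert(h+\Omega)\bigtriangleup\Omega\right\vert
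&\leqslant\kappa_1|h|^\beta&&\text{for all small }h\in\mathbb{R}^d,
\label{above}\\
\left\vert(t_n\overline{\Theta}+\Omega)\bigtriangleup\Omega\right\vert
&\geqslant\kappa_2t_n^\beta&&\text{for all }n. \label{below}
\end{align}
Then for every $a>0$ there are $b>a$ and $c>0$ such that, for all $N$ and all
$\mathcal{P}_N$,
\begin{equation}
\left\{\int_a^b\int_{SO(d)}\int_{\mathbb{R}^d}\left\vert\mathcal{D}_N
(x+\tau\sigma\Omega)\right\vert^2dxd\sigma d\tau\right\}^{1/2}
\geqslant cN^{1/2-\beta/(2\alpha)}. \label{main}
\end{equation}
\end{theorem}

This contains \cite[Theorem 2]{BCT23}, where $\mu$ has bounded support and the
conclusion is stated for some $a>0$. The hypotheses hold with $\beta=1$ for
convex bodies, and with $\beta=2-\log_34$ for the interior of the snowflake
curve. These examples, and matching upper bounds in the case of Lebesgue
measure, can be found in \cite{BCT23}.

\subsection{Half-space discrepancy}

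For $\rho\in\mathbb{R}$ and $\Theta\in\Sigma_{d-1}$ let
$\Pi(\rho,\Theta)=\{x\in\mathbb{R}^d:x\cdot\Theta>\rho\}$. The second lower
bound of \cite{BCT23} is contained in the next statement.

\begin{theorem}\label{Thm half}
Let $\mu$ satisfy \eqref{Frostman} and have bounded support. Then there is $c>0$
such that, for all $N$ and all $\mathcal{P}_N$,
\[
\left\{\int_0^{+\infty}\int_{\Sigma_{d-1}}\left\vert\mathcal{D}_N
\left(\Pi(\rho,\Theta)\right)\right\vert^2d\Theta d\rho\right\}^{1/2}
\geqslant cN^{1/2-1/(2\alpha)}.
\]
\end{theorem}

For Lebesgue measure this estimate is due to Alexander \cite{Ale}, after a
slightly weaker one by Beck \cite{Beck83}. Fractal sets were considered in
\cite{AMT}. When $\mu$ is the uniform measure on a sphere, Bilyk and Brauchart
\cite{BB} have given an elementary proof based on Stolarsky's invariance
principle.

\section{Proof of Theorem \ref{Thm bounded}}

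Fix a smooth function $\varphi\geqslant0$ with support in $B(0,1)$ and integral
$1$, and let $\varphi_r(x)=r^{-d}\varphi(x/r)$. All we need to know about
$\widehat{\varphi}$ is that it decays rapidly.

The first lemma involves only the points and the measure.

\begin{lemma}\label{Lemma points}
Let $\mu$ satisfy \eqref{Frostman} and let $\beta>0$. Then
\[
\int_{\mathbb{R}^d}\left\vert\widehat{\nu}(\xi)\right\vert^2
(1+|\xi|)^{-d-\beta}d\xi\geqslant cN^{1-\beta/\alpha}.
\]
\end{lemma}

\begin{proof}
Define $r<1$ by $c_0N(2r)^\alpha=1/2$, and let $U=\bigcup_jB(z_j,r)$. The
function $y\mapsto\int_U\varphi_r(x-y)dx$ lies between $0$ and $1$, equals $1$
at every $z_j$, and vanishes outside $\bigcup_jB(z_j,2r)$. By \eqref{Frostman},
this last set has $\mu$-measure at most $1/2$. Hence
\begin{equation}
\int_U\varphi_r\ast\nu(x)\,dx\geqslant N-\frac{N}{2}=\frac{N}{2}. \label{half}
\end{equation}
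Since $|U|\leqslant CNr^d$, the Cauchy--Schwarz inequality and the Plancherel
identity give
\[
cNr^{-d}\leqslant\int_{\mathbb{R}^d}\left\vert\varphi_r\ast\nu(x)\right\vert^2dx
=\int_{\mathbb{R}^d}\left\vert\widehat{\nu}(\xi)\right\vert^2
\left\vert\widehat{\varphi}(r\xi)\right\vert^2d\xi.
\]
Moreover, as $r<1$,
\[
\left\vert\widehat{\varphi}(r\xi)\right\vert^2\leqslant C(1+r|\xi|)^{-d-\beta}
\leqslant Cr^{-d-\beta}(1+|\xi|)^{-d-\beta}.
\]
So the integral in the statement is at least $cNr^\beta$, and
$r=cN^{-1/\alpha}$.
\end{proof}

The second lemma involves only the set. Let
\[
\omega(t)=\sup_{|h|\leqslant t}\left\vert(h+\Omega)\bigtriangleup\Omega
\right\vert,\qquad
T(R)=\int_{\{|\eta|>R\}}\left\vert\widehat{\chi}_\Omega(\eta)\right\vert^2d\eta.
\]

\begin{lemma}\label{Lemma tail}
There is $L>0$ such that, for every Borel set $\Omega$ of finite measure and
every $R>0$,
\[
\frac{1}{12}\,\omega\left(\frac{1}{2\pi R}\right)\leqslant T(R)
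\leqslant4\,\omega\left(\frac{L}{R}\right).
\]
\end{lemma}

\begin{proof}
Let $|h|\leqslant1/(2\pi R)$ and $s=s(\eta)=4\sin^2(\pi h\cdot\eta)$. Since
$4\sin^2(2\pi h\cdot\eta)=4s-s^2$, the Plancherel identity gives
\[
\left\vert(h+\Omega)\bigtriangleup\Omega\right\vert
=\int s\left\vert\widehat{\chi}_\Omega\right\vert^2,\qquad
\left\vert(2h+\Omega)\bigtriangleup\Omega\right\vert
=\int(4s-s^2)\left\vert\widehat{\chi}_\Omega\right\vert^2.
\]
By the triangle inequality for symmetric differences, the second quantity is at
most twice the first. Therefore
\[
\left\vert(h+\Omega)\bigtriangleup\Omega\right\vert
\leqslant3\left\vert(h+\Omega)\bigtriangleup\Omega\right\vert
-\left\vert(2h+\Omega)\bigtriangleup\Omega\right\vert
=\int s(s-1)\left\vert\widehat{\chi}_\Omega\right\vert^2\leqslant12\,T(R),
\]
because $0\leqslant s\leqslant4$ everywhere, and $s\leqslant1$ when
$|\eta|\leqslant R$. This is the lower bound.

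For the upper bound choose $L$ such that $|\widehat{\varphi}(\xi)|\leqslant1/2$
when $|\xi|>L$, and let $t=L/R$. The function
$\chi_\Omega-\varphi_t\ast\chi_\Omega$ is an average of the functions
$\chi_\Omega-\chi_{h+\Omega}$ with $|h|\leqslant t$. Hence, by Minkowski's
inequality,
\[
T(R)\leqslant4\int_{\mathbb{R}^d}\left\vert1-\widehat{\varphi}(t\eta)
\right\vert^2\left\vert\widehat{\chi}_\Omega(\eta)\right\vert^2d\eta
=4\left\Vert\chi_\Omega-\varphi_t\ast\chi_\Omega\right\Vert_2^2
\leqslant4\,\omega(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm bounded}]
We have $\mathcal{D}_N(x+\tau\sigma\Omega)=\chi_{-\tau\sigma\Omega}\ast\nu(x)$.
By the Plancherel identity, the triple integral in \eqref{main} equals
$\int|\widehat{\nu}(\xi)|^2W(\xi)d\xi$, where
\[
W(\xi)=\int_a^b\int_{SO(d)}\tau^{2d}\left\vert\widehat{\chi}_\Omega
(\tau\sigma^{-1}\xi)\right\vert^2d\sigma d\tau.
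\]
In view of Lemma \ref{Lemma points}, it is enough to find $b>a$ such that
\begin{equation}
W(\xi)\geqslant c(1+|\xi|)^{-d-\beta}\qquad(\xi\in\mathbb{R}^d). \label{goal}
\end{equation}
For $\xi\neq0$, the inequality $\tau^{2d}\geqslant a^{d+1}\tau^{d-1}$ and polar
coordinates give
\begin{equation}
W(\xi)\geqslant\frac{a^{d+1}}{s_d|\xi|^d}
\int_{\{a|\xi|<|\eta|\leqslant b|\xi|\}}
\left\vert\widehat{\chi}_\Omega(\eta)\right\vert^2d\eta
=c\,\frac{T(a|\xi|)-T(b|\xi|)}{|\xi|^d}. \label{annulus}
\end{equation}
For small $t$ we have $\omega(t)\leqslant\kappa_1t^\beta$ by \eqref{above}.
Choosing $n$ with $t_{n+1}\leqslant t<t_n$, we also have
$\omega(t)\geqslant\kappa_2t_{n+1}^\beta\geqslant\kappa_2(t/\kappa_3)^\beta$ by
\eqref{below}. Thus Lemma \ref{Lemma tail} provides $c_1,c_2>0$ such that
\[
c_1R^{-\beta}\leqslant T(R)\leqslant c_2R^{-\beta}\qquad\text{for all large }R.
\]
Take $b>a$ with $c_2b^{-\beta}<c_1a^{-\beta}$. Then \eqref{annulus} yields
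\eqref{goal} for large $|\xi|$.

On bounded sets \eqref{goal} holds because $W$ is continuous and strictly
positive. Indeed $|\Omega|>0$ by \eqref{below}, so $W(0)>0$. For $\xi\neq0$ the
integral in \eqref{annulus} is positive, since $\widehat{\chi}_\Omega$ is real
analytic ($\Omega$ being bounded) and not identically zero.
\end{proof}

\section{Proof of Theorem \ref{Thm half}}

For half-spaces the analogue of $W$ can be computed exactly, by the classical
projection-slice formula.

\begin{proof}[Proof of Theorem \ref{Thm half}]
Let $B(0,r_0)$ contain the support of $\nu$. Since $\nu(\mathbb{R}^d)=0$, the
bounded function $g_\Theta(\rho)=\mathcal{D}_N(\Pi(\rho,\Theta))$ vanishes for
$|\rho|\geqslant r_0$. For $t\neq0$ its one-dimensional Fourier transform is
\[
\widehat{g}_\Theta(t)=\int_{\mathbb{R}^d}\int_{-r_0}^{x\cdot\Theta}
e^{-2\pi it\rho}d\rho\,d\nu(x)=-\frac{\widehat{\nu}(t\Theta)}{2\pi it}.
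\]
Moreover, for each $\Theta$ we have $g_{-\Theta}(-\rho)=-g_\Theta(\rho)$ for all
but countably many $\rho$. Hence, by the Plancherel identity and polar
coordinates,
\begin{align*}
\int_0^{+\infty}\int_{\Sigma_{d-1}}\left\vert g_\Theta(\rho)\right\vert^2
d\Theta d\rho
&=\frac12\int_{\Sigma_{d-1}}\int_{\mathbb{R}}
\frac{\left\vert\widehat{\nu}(t\Theta)\right\vert^2}{4\pi^2t^2}\,dtd\Theta\\
&=\frac{1}{4\pi^2}\int_{\mathbb{R}^d}\left\vert\widehat{\nu}(\xi)\right\vert^2
|\xi|^{-d-1}d\xi.
\end{align*}
By Lemma \ref{Lemma points} with $\beta=1$, this is at least $cN^{1-1/\alpha}$.
\end{proof}

\begin{remark}
Both theorems remain true, with the same constants, for
$\nu=\sum_jw_j\delta_{z_j}-N\mu$, where the $w_j$ are arbitrary real weights
with sum $N$. Indeed, the weights matter only in \eqref{half} and in the
identity $\nu(\mathbb{R}^d)=0$, and there only through their sum. The
Cassels--Montgomery argument discards off-diagonal terms, and so it needs
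weights of constant sign.
\end{remark}

\end{document}
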